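\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\eps{\varepsilon}
\def\qed{\quad$\Box$}

\begin{document}
\title{Ramsey number of an odd wheel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The wheel $W_m$ is a cycle of length $m$ together with a vertex joined to all of it. We prove that $R(W_m,W_m)=3m+1$ for every sufficiently large odd $m$. The best upper bound known to us was $5m+O(1)$. For even $m$ the same proof lowers the bound $4m+O(1)$ to $(3-c_0)m$ with a constant $c_0>0$. The main step is a Ramsey result for {\em connected fans}, an analogue of the connected triangle matchings of Gy\'arf\'as and S\'ark\"ozy in which the triangles share a vertex.
\end{abstract}

\section{Introduction}

We write $K_n$ for the complete graph and $C_m$ for the cycle on the indicated number of vertices. The {\em wheel} $W_m$ consists of a $C_m$ and a further vertex, the {\em hub}, adjacent to the whole cycle. The Ramsey number $R(G,G)$ is the least $n$ for which every red-blue coloring of the edges of $K_n$ has a monochromatic copy of $G$.

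Ramsey numbers of wheels have a long history, see the survey \cite{Ra}, but the diagonal case has not been determined even asymptotically. Faudree and McKay \cite{FM} proved $R(W_5,W_5)=17$. Mao, Wang, Magnant and Schiermeyer \cite{MWMS} gave the upper bounds $8m+O(1)$ for odd $m$ and $6m+O(1)$ for even $m$. The best bounds known to us come from recent preprints, which we quote from memory and do not use. For odd $m$, Zhang and Chen \cite{ZC} obtained $16m/3+O(1)$, and DeBiasio and Wimbish \cite{DW} improved this to $5m+O(1)$. For even $m$, the bounds in \cite{DW} are $5m/2-O(1)\le R(W_m,W_m)\le 4m+O(1)$. We settle the odd case for large $m$.

\begin{theorem}\label{odd}
For every sufficiently large odd $m$, $R(W_m,W_m)=3m+1$.
\end{theorem}

For the lower bound, take three disjoint blue copies of $K_m$ and color all edges between them red. The blue components are too small for $W_m$. The red graph is $3$-partite, while $W_m$ is $4$-chromatic. Thus large odd wheels attain Burr's general lower bound \cite{Bu}, which squares of cycles do not \cite{ABS}. The formula fails for $m=3$ and $m=5$.

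We do not determine the even case, but we improve its upper bound.

\begin{theorem}\label{even}
There is a $c_0>0$ such that $R(W_m,W_m)\le(3-c_0)m$ for every sufficiently large even $m$.
\end{theorem}

Our approach resembles that of Gy\'arf\'as and S\'ark\"ozy \cite{GS}, who extended the connected matchings of \L uczak \cite{Lu} to connected triangle matchings. Their idea is to keep only two features of the target graph: many triangles, and ordinary connectivity. The simplified problem is solved by playing the components of one color against matchings in the other, and the Regularity Lemma lifts the solution. In a wheel all the triangles contain the hub. The hub sees only a fraction of each cluster, so our simplified problem needs weights.

A {\em weighted coloring} is a finite set $V$ with weights $w(v)>0$ and symmetric functions $r,b:V\times V\to[0,1]$ such that $r+b=1$ and $r(v,v)\in\{0,1\}$. Every definition and statement below also applies with the colors exchanged. We call $uv$ a {\em red edge} if $r(u,v)>0$, so an edge may have both colors. Each vertex has a loop of exactly one color, the {\em color of the vertex}. A vertex $u$ is {\em fully red} to $X$ if $r(u,x)=1$ for all $x\in X$. A {\em red clique} is a set spanning no blue edge or loop. Put
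$$w(X)=\sum_{x\in X}w(x),\qquad r_v(X)=\sum_{x\in X}w(x)r(v,x),\qquad N_r(v)=\{x:r(v,x)>0\}.$$

A {\em red component at $v$} is a component $Z$ of the red graph induced on $N_r(v)$. Its {\em size} is $r_v(Z)$, and it is {\em odd} if it has a loop or an odd cycle. A {\em cover} of $Z$ is a partition $Z=S\cup C\cup D$ such that no red edge or loop joins $D$ to $C\cup D$, and
$$2r_v(S)+r_v(C)\le1.$$
An odd component without a cover is a {\em connected fan}. By duality, such a component has a fractional matching covering weight more than $1$, and the edges of this matching form triangles with $v$.

Given a partition $V=A_1\cup A_2\cup A_3$, let the {\em error} of a pair $u,v$ be $r(u,v)$ if $u,v$ are in the same class, and $b(u,v)$ otherwise. The partition is {\em $\gamma$-extremal} (in blue) if $|w(A_i)-1|\le\gamma$ for each $i$, and the errors, weighted by $w(u)w(v)$, add up to at most $\gamma$. All implied constants in the next theorem and its proof are absolute.

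\begin{theorem}\label{fan}
Let $\delta>0$ be sufficiently small. Every weighted coloring of total weight $3-\delta$ without a connected fan has an $O(\delta)$-extremal partition in one of the colors.
\end{theorem}

Two further ideas have predecessors. Finding a clique of one color from a matching obstruction in a neighborhood of the other color is standard in work on fans, see \cite{CYZ,DM}. Giving colors to the vertices is in the spirit of the clique partitions in \cite{ABS}.

Section \ref{secfan} contains the proof of Theorem \ref{fan}. In Section \ref{secreg} we transfer it to ordinary colorings, and in Section \ref{secend} we deduce Theorems \ref{odd} and \ref{even}.

\section{The proof of Theorem \ref{fan}}\label{secfan}

Fix a weighted coloring as in the theorem. Suppose that $(S,C,D)$ is a cover of a red component at $v$, and let $s,c,d$ be the $r_v$-sizes of the three sets. Then
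$$s\le 1/2,\qquad s+c\le1,\qquad d\ge s+(s+c+d-1).$$
The set $D$ is a blue clique, and it is fully blue to $C$. All red neighbors in $N_r(v)$ of a vertex of $D$ lie in $S$. We also use the fact that, for any $u,v$ and $X$, the red neighbors of $u$ in $X$ have $r_v$-size at least
$$\max\{r_v(X)-b_u(X),\ r_u(X)-b_v(X)\}.$$

If $v$ is blue, then $v\in N_b(v)$, so $N_b(v)$ is a single odd component at $v$. We call it the {\em main component} of $v$. Fix a cover $(S_v,C_v,D_v)$ of it, with sizes $s_v,c_v,d_v$. The {\em excess} of $v$ is $e_v=b_v(V)-1$. Thus
$$d_v\ge s_v+e_v\qquad\mbox{and}\qquad r_v(V)=2-\delta-e_v.$$
We use the same notation for red vertices.

\begin{lemma}\label{basic}
Let $0<t\le1/10$.
\begin{itemize}
\item[(i)] Let $D$ be a blue clique that is fully blue to $C$, and let $u\in D$. Then $s_u\ge w(D)$ or $s_u+w(C\cup D)\le1$. In particular, $w(C\cup D)\le1$ if $w(D)>1/2$.
\item[(ii)] If an odd component has size at least $3/2-t$, then some clique has weight at least $1-3t$.
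\item[(iii)] If $r_v(V)\ge2-t$ and a red component at $v$ has size more than $1$, then some clique has weight at least $1-3t$.
\item[(iv)] Let $\emptyset\ne X\subset N_b(v)$. Suppose that the blue neighbors in $X$ of each $x\in X$ have $b_v$-size more than $\max\{1,b_v(X)\}/2$. Then $X$ lies in an odd component at $v$ and avoids the set $D$ of any cover of it. In particular, $b_v(X)\le1$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} (i) If $D_u$ meets $C\cup D$, then $D\subset S_u$. Otherwise $w(C\cup D)\le s_u+c_u\le1-s_u$.

(ii) Take a cover $(S,C,D)$ with sizes $s,c,d$, so that $d\ge s+1/2-t$. If $d>1/2$, then $c+d\le1$ by (i). Hence $s\ge1/2-t$ and $d\ge1-2t$. If $d\le1/2$, then $s\le t$ and $w(C\cup D)\ge3/2-2t>1$. For $u\in D$ this gives $e_u\ge1/2-2t$, and (i) gives $s_u\ge d\ge1/2-t$. Hence $d_u\ge1-3t$.

(iii) Let $Z$ be the component. It is fully blue to $Y=N_r(v)\setminus Z$. If $Z$ is bipartite, then its sides are blue cliques, and one side $P$ has weight more than $1/2$. By (i), $w(P\cup Y)\le1$, so the other side has weight at least $1-t$. If $Z$ is odd, take a cover $(S,C,D)$. Then $D\ne\emptyset$, and a vertex of $D$ is fully blue to $D\cup C\cup Y$. This set has weight at least $2-t-r_v(S)\ge3/2-t$, so (ii) applies to the main component of that vertex.

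(iv) Any two vertices of $X$ have a common blue neighbor in $X$. So $X$ is connected and has a loop or a triangle. A vertex of $X\cap D$ would force $b_v(S)>1/2$. \qed

\medskip
The next lemma finds a vertex of small excess in a large clique.

\begin{lemma}\label{average}
Let $Q$ be a blue clique of weight $q>1/2$, and suppose that the red vertices have total weight $\alpha\le3/2$. Then some $y\in Q$ satisfies
$$e_y\le1-q\qquad\mbox{and}\qquad e_y\le\max\{0,\alpha-q\}.$$
\end{lemma}

\noindent{\bf Proof.} For $y\in Q$ put $k_y=w(S_y\cap Q)$. Since $Q\subset S_y\cup C_y$, we have $k_y\le s_y\le1-q$. If some $D_y$ is empty, then $e_y\le0$ and we are done. So assume that no $D_y$ is empty. Every $a\in D_y$ is a red vertex with $0<b_a(Q)\le k_y$. Therefore
$$\sum_{y\in Q}w(y)\frac{d_y}{k_y}\le\sum_{y\in Q}\sum_{a\in D_y}\frac{w(y)w(a)b(y,a)}{b_a(Q)}\le\alpha,$$
and some $y\in Q$ has $d_y\le k_y\alpha/q$. For this vertex,
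$$e_y\le d_y-k_y\le k_y(\alpha-q)/q,$$
which gives the second inequality.

If $q\ge3/4$, the same estimate gives $e_y\le k_y\le1-q$. If $d_y>1/2$, then $c_y+d_y\le1$ by Lemma \ref{basic}(i), so $e_y\le s_y\le1-q$. In the remaining case $k_y\ge2qd_y/3$, so $e_y\le(1-2q/3)/2\le1-q$. \qed

\begin{lemma}\label{dense}
After possibly exchanging the colors, there is a set $K$ with $w(K)\ge1-6\delta$ and $r_u(K)\le6\delta$ for all $u\in K$.
\end{lemma}

\noindent{\bf Proof.} We may assume that every clique has weight less than $1-6\delta$. Parts (ii) and (iii) of Lemma \ref{basic} then give two facts.
\begin{itemize}
\item[(A)] Every odd component has size less than $3/2-2\delta$.
\item[(B)] If $e_v\le0$, then every component at $v$, in either color, has size at most $1$.
\end{itemize}

\noindent{\bf Case 1.} $e_v\le0$ for every $v$.

Take any vertex $v$, say a blue one. As $r_v(V)\ge2-\delta$, there are at least two red components at $v$. Suppose that there are at least three, and let $u$ lie in a smallest one. The union of the others is connected in blue, has weight more than $1$, and $u$ is fully blue to it. This contradicts (B).

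So there are exactly two components $X,Y$, each of weight at least $1-\delta$. If $u\in X$ has a blue neighbor in $X$, then $Y\cup(N_b(u)\cap X)$ lies in one blue component at $u$. By (B), $b_u(X)\le1-w(Y)\le\delta$. Thus $K=X$ works, with the colors exchanged.

\medskip
\noindent{\bf Case 2.} Some vertex has positive excess.

We derive a contradiction. First we find vertices $v$ and $u\in D_v$ with
\begin{equation}\label{pair}
e_u+s_v\le1/2.
\end{equation}
Among the vertices of positive excess choose $v$ with $s_v$ smallest, and take $u\in D_v$. If $e_u\le0$, then (\ref{pair}) holds. So let $e_u>0$, and hence $s_u\ge s_v$. If $d_u\le1/2$, then $e_u\le d_u-s_u\le1/2-s_v$, as required. If $d_u>1/2$, take $v'\in D_u$. When $e_{v'}\le0$, the pair $u,v'$ can replace $v,u$ in (\ref{pair}). When $e_{v'}>0$, Lemma \ref{basic}(i) gives
$$s_v\le s_{v'}\le1-c_u-d_u=s_u-e_u\le1/2-e_u.$$
This establishes (\ref{pair}).

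Say $v$ is blue, so $u$ is red. The blue neighbors of $u$ in $N_b(v)$ lie in $S_v$. Hence
$$\sum_xw(x)r(v,x)b(u,x)\ge b_u(V)-s_v=2-\delta-e_u-s_v\ge3/2-\delta.$$
Thus $J=N_r(v)\cap N_b(u)$ satisfies $r_v(J)\ge3/2-\delta$ and $b_u(J)\ge3/2-\delta$. From now on we use only these two inequalities, which are symmetric in the colors.

One of the colors is connected on $J$, say red. By (A), the red component at $v$ containing $J$ is bipartite. So $J$ is the union of two disjoint blue cliques $P,Q$, with weights $p\ge q$. A blue edge between them would put $J$ into an odd blue component at $u$, contradicting (A). Hence $P$ is fully red to $Q$. We have
$$p+q\ge3/2-\delta,\qquad p>2/3,\qquad q>1/2+\delta,$$
where the last inequality uses $p<1-6\delta$. The red vertices have total weight $\alpha\le3-\delta-p-q\le3/2$.

Take $y\in Q$ from Lemma \ref{average} and put $O=N_r(y)$. Then $P\subset O$ and
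\begin{equation}\label{large}
r_y(O)=2-\delta-e_y\ge1+q-\delta\ge5/2-p-2\delta.
\end{equation}
Let $Z$ be a red component at $y$ with $w(Z\cap P)$ largest, and let $x\in Z\cap P$. This vertex is fully blue to $P\cup(O\setminus Z)$, and $D_x$ avoids $P$. If $D_x$ met another red component $Z'$ at $y$, then $P\setminus Z'\subset S_x$. This would give $2s_x+c_x\ge p+p/2>1$. So $D_x$ avoids $O\setminus Z$, and therefore
\begin{equation}\label{rest}
w(O\setminus(Z\cup P))\le1-p.
\end{equation}
A vertex of $P\setminus Z$ would be fully blue to $Z\cup P$, so (A) would give $w(Z\cup P)<3/2-2\delta$. Together with (\ref{rest}), this contradicts (\ref{large}). Thus $P\subset Z$, and
$$r_y(Z)\ge1+p-\delta-e_y\ge p+q-\delta\ge3/2-2\delta.$$

By (A), $Z$ is bipartite, so all its vertices are blue. It is disjoint from $Q$, because $y$ is fully blue to $Q$. Consequently
$$\alpha\le3-\delta-q-(1+p-\delta-e_y)\le1/2+\delta+e_y<q+e_y.$$
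Since $e_y\le\max\{0,\alpha-q\}$, this forces $e_y\le0$. Now $Z$ contradicts (B). \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{fan}.} Take $K$ from Lemma \ref{dense}. Let $U$ be the set of vertices $u\notin K$ with $b_u(K)\le1/10$, and let $U'=V\setminus(K\cup U)$.

Fix $v\in K$, so that $b_v(K)\ge1-12\delta$. Lemma \ref{basic}(iv) applies to $N_b(v)\cap K$. This set therefore lies in an odd component, whose cover $(S,C,D)$ has $D\cap K=\emptyset$ and hence $b_v(S)\le12\delta$. The blue neighbors in $K$ of any vertex of $U'$ have $b_v$-size at least $1/10-6\delta$. So $N_b(v)\cap U'$ lies in the same component and avoids $D$. It follows that $b_v(K)+b_v(U')\le1$. Thus $w(K)\le1+6\delta$ and $b_v(U')\le12\delta$. Now
$$w(U')/10\le\sum_{u\in U'}w(u)b_u(K)=\sum_{v\in K}w(v)b_v(U')=O(\delta),$$
so $w(U)\ge2-O(\delta)$.

For $u\in U$ put $T_u=N_r(u)\cap U$. We claim that
\begin{equation}\label{either}
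r_u(U)\le1/2\qquad\mbox{or}\qquad T_u\mbox{ is a blue clique.}
\end{equation}
The red neighbors in $K$ of each $a\in T_u$ have $r_u$-size more than $0.7$. Also, any two vertices of $T_u$ have a common red neighbor in $K\cap N_r(u)$. So if $T_u$ spans a red edge or loop, it lies in an odd component at $u$, and it avoids $D$ in a cover $(S,C,D)$ of this component. If $T_u\subset S$, then $r_u(U)\le1/2$. If $T_u$ meets $C$, then $r_u(K\cap(S\cup C))>0.7$, so $r_u(U)<0.3$. This proves (\ref{either}).

In particular, every red vertex $u\in U$ has $r_u(U)\le1/2$. If all vertices of $U$ were red, then any $u\in U$ would have $b_u(U)>1$, and $N_b(u)\cap U$ would contradict Lemma \ref{basic}(iv). So $U$ contains a blue vertex.

Every blue vertex $u\in U$ has $b_u(U)\le1$. This is clear if $D_u\cap U=\emptyset$. Otherwise a vertex of $D_u\cap U$ is red and is fully red to $C_u\cup D_u$. Then $w((C_u\cup D_u)\cap U)\le1/2$, and $b_u(U)\le s_u+1/2\le1$.

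By (\ref{either}), $T_u$ is therefore a blue clique of weight $1-O(\delta)$ for every blue $u\in U$. Let $P=T_u$ be one such clique, and let $Q=T_{u'}$ for some $u'\in P$. These two cliques are disjoint.

For $x\in P$ we have $b_x(U\setminus P)\le1-w(P)=O(\delta)$ and $s_x=O(\delta)$. If $D_x$ avoids $K$, then $b_x(K)\le1-w(P)$. If $D_x$ meets $K$, then $b_x(K)\le s_x+6\delta$. In both cases $b_x(K)=O(\delta)$. The same estimates hold for $Q$. Adding the remaining vertices, of weight $O(\delta)$, to any one of $K,P,Q$ gives the required partition. \qed

\section{Stability version of Theorem \ref{odd}; applying the Regularity Lemma}\label{secreg}

For an ordinary coloring of $K_n$, call a partition into three classes {\em $\gamma$-extremal} (in blue) if each class has $(1\pm\gamma)m$ vertices and at most $\gamma m^2$ edges are {\em wrong}. An edge is wrong if it is red inside a class or blue between two classes.

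\begin{theorem}\label{stable}
For every $\gamma>0$ there is a $\delta>0$ such that the following holds for all large $m$, odd or even. If $(3-\delta/2)m\le n\le3m+1$, then every $2$-coloring of $K_n$ without a monochromatic $W_m$ has a $\gamma$-extremal partition in one of the colors.
\end{theorem}

A pair $(A,B)$ of disjoint sets is {\em $\eps$-regular} if its density differs by less than $\eps$ from that of $(A',B')$ whenever $A'\subset A$, $B'\subset B$, $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$. In a $2$-colored complete graph this does not depend on which color is used. We need the Regularity Lemma \cite{Sz} in the following form.

\begin{lemma}\label{reg}
For every $\eps>0$ there is an $M(\eps)$ with the following property. In every sufficiently large graph, all but an $\eps$ fraction of the vertices can be partitioned into $\ell$ sets of equal size, with $1/\eps\le\ell\le M(\eps)$, so that all but at most $\eps\ell^2$ pairs of these sets are $\eps$-regular.
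\end{lemma}

\noindent{\bf Proof of Theorem \ref{stable}.} Choose $\delta$ small compared with $\gamma$, and put $\eta=\delta/300$. Next choose an integer $h$ large in terms of $\delta$, then $\eps_1$ small in terms of $\eta$ and $h$, and finally $\eps=\eps_1/(2M(\eps_1))$.

Apply Lemma \ref{reg} with $\eps$, and call the resulting sets {\em clusters}. Apply it again inside each cluster, with $\eps_1$. In each cluster, pair up the new sets at random and discard the irregular pairs. For a suitable outcome, the remaining sets cover a set $V'$ of $(1-O(\eps_1))n$ vertices. We call these sets {\em parts}.

Each part $X$ has a {\em mate} $X^*$ of the same size in the same cluster, and $(X,X^*)$ is $\eps_1$-regular. Give both parts the majority color of this pair. Two parts lying in an $\eps$-regular pair of clusters form an $\eps_1$-regular pair, whose density is within $\eps$ of that of the clusters.

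We describe the next construction for red; the same is done for blue. For a vertex $v$, let $n_X$ be the number of red neighbors of $v$ in $X$. Let $\Gamma_v$ be the graph on the parts with $n_X\ge\eta|X|$, in which two parts are adjacent if they form an $\eps_1$-regular pair of red density at least $\eta$. The following claim is the usual connected matching argument \cite{Lu,FL}.

\medskip
\noindent{\bf Claim.} {\em On every non-bipartite component of $\Gamma_v$ there is a function $f$ with values in $[0,1]$ such that $f(X)+f(Y)\ge1$ for each edge $XY$, and}
$$\sum_Xf(X)n_X\le(1+3\eta)m/2.$$

Suppose not. By linear programming duality, the edges of the component have weights $\omega_e\ge0$ with $\sum_{e\ni X}\omega_e\le n_X$ and $\sum_e\omega_e>(1+3\eta)m/2$. The component has a closed walk of bounded length which uses every edge and whose length has the parity of $m$. Extend it by going back and forth along each edge $e$ at most $(1-2\eta)\omega_e$ more times. In this way we get a closed walk $Y_1,\dots,Y_m$ that visits each part $X$ at most $(1-\eta)n_X$ times.

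We embed a red cycle $y_1\dots y_m$ with $y_i\in Y_i$ into the red neighborhood $N$ of $v$. By regularity, some $y_1\in N\cap Y_1$ has at least $\eta^2|Y|/2$ red neighbors in $N\cap Y$ for both $Y=Y_2$ and $Y=Y_m$. Reserve $\lfloor\eta^2|Y_m|/4\rfloor$ of these neighbors in $Y_m$. Call a vertex of $N$ {\em free} if it is neither used nor reserved. Each part $X$ of the walk will always have at least $\eta^2|X|/2$ free vertices.

For $2\le i\le m-2$, choose a free red neighbor $y_i\in Y_i$ of $y_{i-1}$ that has at least $\eta^3|Y_{i+1}|/4$ free red neighbors in $Y_{i+1}$. This is possible because regularity excludes at most $\eps_1|Y_i|$ candidates. In the same way choose $y_{m-1}$ with a reserved red neighbor $y_m$. With $v$ as the hub we obtain a red $W_m$. This contradiction proves the Claim.

\medskip
Fix such a function for each vertex, color and non-bipartite component, and extend it by $0$ to all other parts.

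To get rid of the irregular pairs, we pass to a sample. Choose $v_1,\dots,v_h\in V'$ independently and uniformly. Let $X_i$ be the part and $U_i$ the cluster containing $v_i$. Let $\rho_{ij}$ be the red density of $(U_i,U_j)$. With positive probability, the following three statements hold in both colors for all $i\ne j$.

\begin{itemize}
\item[(P1)] The clusters $U_i,U_j$ are distinct and form an $\eps$-regular pair. The red density from $v_i$ to each of $X_j,X_j^*$ is within $\eta$ of $\rho_{ij}$. Moreover, $v_i$ is joined to at least a third of $X_i^*$ in the color of $X_i$.

\item[(P2)] Suppose that $X_j$ lies in a non-bipartite component of $\Gamma_{v_i}$, with function $f$. Put $\phi(X)=(f(X)n_X+f(X^*)n_{X^*})/(2|X|)$, where $n_X$ refers to $v_i$. Then
$$\frac1h\sum_{l=1}^h\phi(X_l)\le\frac{(1+3\eta)m}{2|V'|}+\eta.$$

\item[(P3)] Define a partition $\Pi_{ij}$ of $V(K_n)$ as follows. The first class consists of the clusters with blue density at least $1/2$ to $U_i$. The second consists of the other clusters with blue density at least $1/2$ to $U_j$. The third is the rest. Then the proportion of the sample in each class is within $\eta$ of the proportion of all vertices in it. The mean density of wrong edges between $U_l$ and $U_{l'}$, over $l\ne l'$, is within $\eta$ of the proportion of wrong edges in $K_n$.
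\end{itemize}

Indeed, (P1) fails with probability $O(h^2\eps_1)$ by regularity. For (P2) and (P3), condition on $v_i$ and $v_j$; this fixes $\phi$ and $\Pi_{ij}$. The Claim bounds the mean of $\phi$ by $(1+3\eta)m/(2|V'|)$. The means in (P3) are within $O(\eps_1+1/h)$ of the stated proportions. Changing one sampled vertex changes each statistic by $O(1/h)$. By the bounded differences inequality \cite{Mc}, the total probability of failure in (P2) and (P3) is $O(h^2e^{-\Omega(\eta^2h)})$, which is small.

Fix a sample with these properties. Define a weighted coloring on $\{1,\dots,h\}$ with all weights equal to $(3-\delta)/h$. Give $i$ the color of $X_i$. For $i\ne j$, put $r(i,j)=0$ if $\rho_{ij}<2\eta$, put $r(i,j)=1$ if $\rho_{ij}>1-2\eta$, and put $r(i,j)=\rho_{ij}$ otherwise.

We show that this coloring has no connected fan. Let $Z$ be an odd component at $i$, say a red one. If $|Z|=1$, take $C=Z$. If $Z\setminus\{i\}$ spans no red edge or loop, take $S=\{i\}$ and $D=Z\setminus\{i\}$. In both cases we have a cover.

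Otherwise represent each $j\in Z\setminus\{i\}$ by the two parts $X_j,X_j^*$, and represent $i$, if it is in $Z$, by $X_i^*$. By (P1), all representatives are vertices of $\Gamma_{v_i}$. Representatives of distinct adjacent vertices of $Z$ are adjacent. Also $X_j$ is adjacent to $X_j^*$ when $j$ is red. So the representatives lie in one component of $\Gamma_{v_i}$.

This component is not bipartite. If $i\in Z$, then $i$ is adjacent to all of $Z$, so an edge or loop in $Z\setminus\{i\}$ gives a triangle. If $i\notin Z$, then an odd cycle in $Z$ gives an odd cycle, and a loop together with an incident edge gives a triangle.

Let $f$ be the function of this component. Put $g(j)=(f(X_j)+f(X_j^*))/2$ for $j\ne i$, and $g(i)=1$. Then $g(j)+g(j')\ge1$ for every red edge or loop $jj'$ of $Z$. By (P1), $r(i,j)g(j)\le\phi(X_j)+3\eta$ for $j\ne i$. Hence (P2) gives
$$\sum_{j\in Z}w(j)r(i,j)g(j)\le(3-\delta)\left(\frac{(1+3\eta)m}{2|V'|}+5\eta\right)\le\frac12-\frac{\delta}{12}+17\eta<\frac12.$$
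Choose $\theta\in(0,1/2)$ uniformly, and split $Z$ into $S=\{g\ge1-\theta\}$, $D=\{g<\theta\}$ and the remainder $C$. No red edge or loop joins $D$ to $C\cup D$. The expectation of $r_i(S)+r_i(C)/2$ is the sum just estimated. So some $\theta$ gives a cover.

Theorem \ref{fan} now gives an $O(\delta)$-extremal partition $A_1,A_2,A_3$ of the sample, say in blue. By averaging, choose $i\in A_1$ and $j\in A_2$ whose incident errors have weighted sum $O(\delta)$. The set $\{l:b(i,l)\ge1/2\}$ differs from $A_1$ by weight $O(\delta)$, and the same holds for $j$ and $A_2$. Thus $\Pi_{ij}$ induces an $O(\delta)$-extremal partition of the sample. By (P3), $\Pi_{ij}$ is an $O(\delta)$-extremal partition of $K_n$. \qed

\section{Proof of Theorems \ref{odd} and \ref{even}}\label{secend}

Take $\delta$ from Theorem \ref{stable} for $\gamma=10^{-8}$. Let $n=3m+1$ if $m$ is odd, and $n=\lceil(3-\delta/2)m\rceil$ if $m$ is even. Suppose that a coloring of $K_n$ has no monochromatic $W_m$. Take a $\gamma$-extremal partition, say in blue, and remove from its classes every vertex incident to more than $m/1000$ wrong edges. This leaves sets $A_1,A_2,A_3$, each with at least $0.99m$ vertices.

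Fix $a\in A_3$, and let $A_1',A_2'$ be its red neighborhoods in $A_1,A_2$. Both have at least $0.98m$ vertices. Each vertex of one of them is joined in red to all but at most $m/1000$ vertices of the other. So any $x\in A_1'$ and $y\in A_2'$ are joined, inside $A_1'\cup A_2'$, by a red path with any prescribed even number of vertices between $4$ and $m$. To find it, extend a path greedily from $x$ and finish with a common neighbor of its end and $y$.

\medskip
\noindent{\bf Case 1.} $m$ is even.

Choose $xy$ red, and take a path on $m$ vertices from $x$ to $y$. This gives a red $W_m$ with hub $a$, and Theorem \ref{even} follows.

\medskip
\noindent{\bf Case 2.} $m$ is odd.

Let $V_i$ be the set of all vertices with at most $m/100$ red neighbors in $A_i$. Then $A_i\subset V_i$. Suppose that a red neighbor $z$ of $a$ is in neither $V_1$ nor $V_2$. Then $z$ has red neighbors $x\in A_1'$ and $y\in A_2'$. Together with a path on $m-1$ vertices from $x$ to $y$, it gives a red $W_m$ with hub $a$. Since $a\in A_3$ was arbitrary, we conclude by symmetry that
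\begin{equation}\label{last}
\mbox{every red neighbor of a vertex of $A_i$ lies in some $V_j$ with $j\ne i$.}
\end{equation}
A vertex outside $V_3$ has a red neighbor in $A_3$, so the sets $V_1,V_2,V_3$ cover all vertices.

Let $V_i^*$ be the set of vertices that lie in $V_i$ only, and let $L$ be the set of vertices that lie in at least two of the sets $V_i$. By (\ref{last}), each vertex of $A_i$ is joined in blue to all of $V_i^*$, except possibly itself. Each vertex of $L\cap V_i$ is joined in blue to at least half of $A_i$. So the average, over the vertices of $A_i$, of the number of blue neighbors in $V_i$ is at least
$$|V_i^*|-1+|L\cap V_i|/2.$$
These three numbers add up to at least $n-3=3m-2$. Hence, for some $i$, some $a'\in A_i$ has at least $m$ blue neighbors in $V_i$.

Choose a set $T$ of exactly $m$ of these neighbors, at least $0.9m$ of them in $A_i$. Every vertex of $T$ has at least $0.9m-m/100-1>m/2$ blue neighbors in $T$. By Dirac's theorem \cite{Di}, $T$ has a blue Hamiltonian cycle. With the hub $a'$ it forms a blue $W_m$. This contradiction proves Theorem \ref{odd}. \qed

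\end{document}
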